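\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Odd length and the $\fn$-homology of limits of discrete series}
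\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\fn$-homology of all irreducible tempered
representations of a connected linear semisimple group, where $\fn$ is
the nilradical of any Borel subalgebra containing a compact Cartan
subalgebra. Only discrete series and their limits contribute, and we
give their Poincar\'e polynomials in closed form. This extends the
theorems of Schmid and Williams to all degenerate limits. As an
application we express the cohomology of the square root of the
canonical bundle of a compact Griffiths--Schmid manifold in terms of
automorphic multiplicities.

Two steps of the proof parallel the method by which Stasinski and Voll
evaluate signed sums of the odd length. A cancellation confines the
homology to ``chessboard chambers'', and a parabolic factorisation
reduces the problem to infinitesimal character zero. There we use a
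Koszul resolution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The homology of a representation with respect to the nilradical $\fn$ of
a Borel subalgebra refines the numerator of its character and governs
the cohomology of homogeneous line bundles. Kostant \cite{Kostant}
computed it for finite-dimensional representations. For Borel
subalgebras containing a compact Cartan subalgebra, Schmid \cite{Schmid}
did so for the discrete series (see also \cite{MR}), and Williams
\cite{Williams} for their non-degenerate limits. In these cases every
weight occurs at most once. The degenerate limits behave differently.
Their homology was found by Carayol \cite{Carayol} for
$\mathrm{SU}(2,1)$, and it is known for $\mathrm{Sp}_4(\R)$; see
\cite{GGK,Kerr}. Soergel \cite{Soergel} translated the general problem
into that of computing the homology of certain finite complexes built
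from the Bruhat order. To our knowledge these complexes have not been
evaluated in general. The strongest result we know of is due to Lee
\cite{Lee}, who proves a duality and shows that, for a suitable $\fn$,
the group in one particular degree is non-zero.

We solve this problem, and the corresponding one for all irreducible
tempered representations. Let $G$ be the group of real points of a
connected reductive group over $\R$ with simply connected derived group,
and assume that $G$ has a compact Cartan subgroup $T$. Then $G$ is
connected. Every connected linear semisimple group with a discrete
series is a quotient of such a group by a finite central subgroup. Let
$K\supseteq T$ be a maximal compact subgroup and $\fg=\fk\oplus\fp$ the
complexified Cartan decomposition. The root system $\Phi$ of $(\fg,\ft)$
is the union of the sets $\Phi_c$ and $\Phi_n$ of compact and
non-compact roots, of cardinalities $2d_c$ and $2d_n$. Let $W$ and $W_K$
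be the Weyl groups of $\Phi$ and $\Phi_c$. A \emph{weight} is an element
of the real span of the character lattice of $T$, on which we fix a
$W$-invariant inner product.

By a \emph{chamber} we mean a positive system $\Psi\subseteq\Phi$. We
write $\rho_\Psi$ for its half sum and
$\fn_\Psi=\bigoplus_{\alpha\in\Psi}\fg_\alpha$. For an irreducible
$(\fg,K)$-module $V$ and a weight $\mu$ we set
\[
H_q(\Psi,\mu;V)=H_q(\fn_\Psi,V)_{\mu+\rho_\Psi},\qquad
h(\Psi,\mu;V)=\sum_{q}\dim H_q(\Psi,\mu;V)\,X^q .
\]
This also describes cohomology, since Poincar\'e duality gives
\begin{equation}\label{eq:PD}
H_q(\Psi,\mu;V)\cong H^{d_c+d_n-q}(\fn_\Psi,V)_{\mu-\rho_\Psi}.
\end{equation}

The answer is phrased in terms of two statistics on pairs of chambers,
the \emph{length} and the \emph{odd length}:
\[
l(\Psi,\Psi')=\#(\Psi\setminus\Psi'),\qquad
L(\Psi,\Psi')=\#\bigl((\Psi\setminus\Psi')\cap\Phi_n\bigr).
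\]
We call $\Psi$ a \emph{chessboard chamber} if all its simple roots are
non-compact or, equivalently, if $\Phi_n$ is the set of roots of odd
height. (Such chambers are also called large.) Suppose that one exists.
Then the stabiliser $\mathcal{C}(\Phi)$ of $\Phi_c$ in $W$ permutes the
chessboard chambers simply transitively. We put
$\Omega(\Phi)=\mathcal{C}(\Phi)/W_K$, and for a chessboard chamber
$\Psi$ and $w\in\mathcal{C}(\Phi)$ we write
$\omega(\Psi,w\Psi)\in\Omega(\Phi)$ for the class of $w$. For
irreducible $\Phi$ the following table lists $\Omega(\Phi)$ (see
Proposition~\ref{pro:packet}) and defines a polynomial $f_\Phi$ with
coefficients in the group ring $\Z[\Omega(\Phi)]$.
\begin{equation}\label{eq:table}
\begin{array}{l|c|l}
\Phi&\Omega(\Phi)&f_\Phi(X)\\ \hline
A_{2m}&\{1\}&(1+X)^m\\
A_{2m-1}&\{1,\omega\}&(1+X)^{m-1}(1+\omega X)\\
B_n&\{1,\omega\}&(1+X)^{\lfloor n/2\rfloor}(1+\omega X)^{\lceil n/2\rceil}\\
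C_n&\{1,\omega\}&(1+X)^{n-1}(1+\omega X)\\
D_{2m+1}&\{1,\omega\}&(1+X)^{m}(1+\omega X)^{m}\\
D_{2m}&\{1,\omega_1,\omega_2,\omega_3\}&
 (1+X)^{m-1}(1+\omega_1X)^{m-1}(1+\omega_2X)(1+\omega_3X)\\
E_7&\{1,\omega\}&(1+X)^4(1+\omega X)^3\\
E_8&\{1\}&(1+X)^8\\
E_6,\ F_4&\{1\}&(1+X)^4\\
G_2&\{1\}&(1+X)^2
\end{array}
\end{equation}
In type $D_{2m}$ the group is a Klein four-group, $\Phi_c$ has type
$D_m\times D_m$, and $\omega_1$ is the class of the element which changes
the sign of one coordinate in each of the two blocks. For reducible
$\Phi$ we let $f_\Phi$ be the product over the irreducible components,
with $f_\varnothing=1$. We define $f_{\Phi,\omega}(X)\in\Z[X]$ by
$f_\Phi=\sum_{\omega\in\Omega(\Phi)}f_{\Phi,\omega}\,\omega$.

Given a weight $\mu$, put
\[
\Phi_\mu=\{\alpha\in\Phi\mid\langle\mu,\alpha\rangle=0\},\quad
\Psi_\mu=\Psi\cap\Phi_\mu,\quad
\Psi^\mu=\Psi_\mu\cup\{\alpha\in\Phi\mid\langle\mu,\alpha\rangle>0\}.
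\]
Then $\Psi_\mu$ is a chamber of $\Phi_\mu$, and $\Psi^\mu$ is a chamber
of $\Phi$ for which $\mu$ is dominant. If $\mu$ is dominant for $\Psi'$
and $\mu+\rho_{\Psi'}$ is a character of $T$, we write $\pi(\mu,\Psi')$
for the associated \emph{limit of discrete series}; we include the
discrete series under this term. It is non-zero if and only if
$\Psi'_\mu$ is a chessboard chamber of $\Phi_\mu$. It is called
\emph{degenerate} if $\Phi_\mu$ contains a compact root.

\begin{thm}\label{thm:main}
Let $V$ be an irreducible tempered $(\fg,K)$-module, $\Psi$ a chamber and
$\mu$ a weight.
\begin{enumerate}
\item The homology $H_*(\Psi,\mu;V)$ is non-zero if and only if
$\Psi_\mu$ is a chessboard chamber of $\Phi_\mu$ and
$V\cong\pi(\mu,\Psi')$ for some chamber $\Psi'$.
\item In this case, with $\omega=\omega(\Psi_\mu,\Psi'_\mu)$,
\[
h(\Psi,\mu;V)=X^{d_c+2L(\Psi,\Psi^\mu)-l(\Psi,\Psi^\mu)}\,
f_{\Phi_\mu,\omega}(X).
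\]
\end{enumerate}
\end{thm}

If $\Phi_\mu$ has no compact root then it has type $A_1^r$, the
polynomials $f_{\Phi_\mu,\omega}$ are monomials, and we recover the
theorems of Schmid and Williams. At the other extreme, let $\mu=0$ and
let $\Psi$ be a chessboard chamber. For $\mathrm{SU}(m+1,m)$ we obtain
$X^{m^2}(1+X)^m$, which is Carayol's result when $m=1$. For the split
group of type $E_8$ we obtain $X^{56}(1+X)^8$; here Soergel's complex
has $5\,160\,960$ generators.

We prove Theorem~\ref{thm:main} in three steps of increasing generality,
in Sections~\ref{sec:zero}--\ref{sec:general}. There are parallels with the work of
Stasinski and Voll \cite{SV}, who evaluate sums
$\sum(-1)^{l(w)}X^{L(w)}$ over quotients of hyperoctahedral groups. (For
the odd length on other Weyl groups see \cite{KlV,BC,Stembridge}.) They
cancel all but the chessboard elements by a sign reversing involution,
and split what remains using the additivity of $L$ under parabolic
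factorisations. Sums of this kind are the graded Euler characteristics
of Soergel's complexes, and both operations have analogues for the homology
itself; see Lemma~\ref{lem:support} and Proposition~\ref{pro:additive}.
In type $B_n$ a second involution in \cite{SV} leaves only the $2^n$
diagonal matrices, which match the polynomial $f_{B_n}$ exactly; see
Example~\ref{exa:B}. To obtain $f_\Phi$ we use, in all types, a
Koszul resolution. The idea of combining such a resolution with
$R$-groups is taken from the work of Opdam and Solleveld \cite{OS} on
$p$-adic groups; self-extensions for real groups were studied by Delorme
\cite{Delorme}. Our estimates for $K$-types follow the methods of Schmid
\cite{Schmid} and Vogan \cite{Vogan81}. The proofs do not use Soergel's
theorem.

Theorem~\ref{thm:main} also computes extensions between
representations.

\begin{cor}\label{cor:ext}
Let $V$ be irreducible and tempered, and let $\pi(\mu,\Psi)\neq0$. Then
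$\sum_i\dim\Ext^i_{\fg,K}(V,\pi(\mu,\Psi))X^i$ equals
$f_{\Phi_\mu,\omega(\Psi_\mu,\Psi'_\mu)}(X)$ if $V\cong\pi(\mu,\Psi')$
for some $\Psi'$, and is zero otherwise.
\end{cor}

The interest in degenerate limits comes from arithmetic. Automorphic
representations with archimedean component $\pi(0,\Psi')$ are expected
to correspond to complex Galois representations; see \cite{CK}. Carayol
\cite{Carayol} proposed to study them through the coherent cohomology of
\emph{Griffiths--Schmid manifolds}. Let $G$ be semisimple and $\Gamma$ a
torsion-free cocompact lattice. Give $D_\Gamma=\Gamma\backslash G/T$ the
complex structure with antiholomorphic tangent space $\fn_\Psi$. The line
bundle $\mathcal{L}$ attached to $\rho_\Psi$ is a square root of the
canonical bundle, and
\begin{equation}\label{eq:matsushima}
\dim H^q(D_\Gamma,\mathcal{L})=\sum_V m_\Gamma(V)\dim
H^q(\fn_\Psi,V)_{-\rho_\Psi},
\end{equation}
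where $m_\Gamma(V)$ is the multiplicity of $V$ in
$L^2(\Gamma\backslash G)$; see \cite{Carayol,GGK}. We can evaluate the
right-hand side for every $G$.

\begin{cor}\label{cor:GS}
If $\Psi$ is not a chessboard chamber then
$H^*(D_\Gamma,\mathcal{L})=0$. Otherwise
\[
\sum_{i\in\Z}\dim H^{d_n-i}(D_\Gamma,\mathcal{L})\,X^i
=\sum_{\omega=wW_K\in\Omega(\Phi)}
m_\Gamma(\pi(0,w\Psi))\,f_{\Phi,\omega}(X).
\]
\end{cor}

\section{Chessboard chambers, lowest $K$-types and supporting sets}
\label{sec:prelim}

The notation of Section~\ref{sec:intro} remains in force. Fix a chamber
$\Psi$, put $\Psi_c=\Psi\cap\Phi_c$, and let $\rho_c$ be the half sum of
$\Psi_c$. We identify $K$-types with their highest weights.

Let $\Phi_1\subseteq\Phi$ be the subsystem generated by a set of simple
roots of $\Psi$. It determines a parabolic subalgebra $\fg_1\oplus\fu$,
where $\fu$ is spanned by the root spaces for $\Psi\setminus\Phi_1$. The
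Levi subgroup $G_1\supseteq T$ satisfies the same hypotheses as $G$, and
we mark the objects attached to it by the subscript $1$. Let $\rho_\fu$,
$\rho_{\fu,c}$ and $\rho_{\fu,n}$ be the half sums of the roots in $\fu$,
$\fu\cap\fk$ and $\fu\cap\fp$. Then $\rho_\fu$ is orthogonal to $\Phi_1$,
and $\rho_c=\rho_{\fu,c}+\rho_{1,c}$.

Consider the $W$-invariant polytope
\[
Z=\sum_{\alpha\in\Psi}[-\tfrac12,\tfrac12]\,\alpha,
\]
which is the convex hull of $W\rho_\Psi$. For a $K$-type $\kappa$ let $z$
be the point of $Z$ nearest to $x=\kappa+2\rho_c$, and set
$\Lambda(\kappa)=x-z$. This is the weight which Vogan attaches to
$\kappa$. Indeed, in \cite[Sections~1--2]{SRV} that weight is described as
the projection $p$ of $x-\rho_{\Psi'}$ to the dominant cone of a chamber
$\Psi'$ for which $x$ is dominant. Thus $x-p=\rho_{\Psi'}-\eta$, where
$\eta$ is a non-negative combination of the simple roots orthogonal to
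$p$. As $x-p$ is dominant for these roots, it lies in the convex hull of
the orbit of $\rho_{\Psi'}$ under their Weyl group. This is the face of
$Z$ on which $\langle p,\cdot\rangle$ is maximal, so $x-p=z$. The
\emph{lowest} $K$-types of an irreducible module are those which minimise
$|\Lambda(\kappa)|$.

We shall use the following known results. An infinitesimal character is
called \emph{real} if it is represented by a weight.

\begin{enumerate}
\item[(A)] If $V$ has infinitesimal character $\lambda$, then the
$(\fg_1,K_1)$-module $H_*(\fu,V)$ is a direct sum of modules with
generalised infinitesimal characters $\lambda'+\rho_\fu$, where
$\lambda'\in W\lambda$. The analogous statement holds for any parabolic
subalgebra. See \cite{CO} and \cite[Section~3.1]{Vogan81}.

\item[(B)] Let $V$ be irreducible with real infinitesimal character
$\lambda$, and let $\kappa$ be a lowest $K$-type. Then
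$|\Lambda(\kappa)|\leq|\lambda|$, with equality if and only if $V$ is
tempered. In the tempered case $\kappa$ is unique, has multiplicity one,
and determines $V$ among the irreducible tempered modules with real
infinitesimal character. See \cite[Chapters~5--6]{Vogan81} and
\cite[Theorem~1.2]{Vogan07}.

\item[(C)] A non-zero module $\pi(\mu,\Psi')$ is irreducible and tempered,
has infinitesimal character $\mu$, and determines $(\mu,\Psi')$ exactly up
to $W_K$-conjugacy. If $\Psi'\supseteq\Psi_c$, its lowest $K$-type is
$\kappa=\mu+\rho_{\Psi'}-2\rho_c$, so that $\Lambda(\kappa)=\mu$. See
\cite[Theorem~12.26]{Knapp} and \cite[Section~XI.8]{KV}.

\item[(D)] If $\mu$ is $\Psi$-dominant and $\mu+\rho_\Psi$ is a character
of $T$, then
\[
H_q(\Psi,\mu;V)^*\cong\Ext^{q-d_c}_{\fg,K}(V,\pi(\mu,\Psi)).
\]
This is the spectral sequence of \cite[Corollary~6.3.4]{Vogan81}. It
collapses because cohomological induction of $\mu-\rho_\Psi$ from
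$\ft\oplus\fn_\Psi$ gives $\pi(\mu,\Psi)$ in degree $d_c$ and zero in all
other degrees; see \cite[Chapter~V and Section~XI.8]{KV}.
\end{enumerate}

We now explain the connection with signed sums. Soergel's complex for
$\Psi$ and $\pi(0,\Psi')$ has a basis indexed by $u\in W_K$. The element
$u$ has degree $d_c+(2L-l)(\Psi,u\Psi')$, and the differential preserves
$L$; see \cite{Soergel,Lee}. Up to sign, its graded Euler characteristic
is therefore
\begin{equation}\label{eq:signed}
\sum_{u\in W_K}(-1)^{l(\Psi,u\Psi')}X^{L(\Psi,u\Psi')}.
\end{equation}
If $\Psi$ has a compact simple root $\alpha$, then $u\mapsto s_\alpha u$
preserves $L$ and changes $l$ by one, so \eqref{eq:signed} vanishes. This
is the sign reversing involution of \cite[Lemma~2.6]{SV}.

\begin{exa}\label{exa:B}
Let $\Psi$ be a chessboard chamber of type $B_n$, with simple roots
$e_1,e_2-e_1,\dots,e_n-e_{n-1}$. The roots $e_j$ and $e_j\pm e_i$ have
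heights $j$ and $j\pm i$. Hence $L(\Psi,w^{-1}\Psi)$ is the statistic
$L(w)$ of \cite{SV}, and $\mathcal{C}(\Phi)$ is the group of even
chessboard elements defined there. By \cite[Section~4]{SV}, the signed sum
over this group is supported on the diagonal matrices, and an entry $-1$
in position $j$ contributes $2j-1$ to $l$ and $j$ to $L$. It thus
contributes $1$ to $2L-l$, and it changes the class in $\Omega(\Phi)$
precisely when $j$ is odd. Counting the diagonal matrices by class and by
$2L-l$ gives $f_{B_n}(X)$. Informally, Theorem~\ref{thm:main} says that
each diagonal matrix accounts for one homology class, and that there are
no other classes.
\end{exa}

For an analogue of the involution in homology, let $\alpha$ be any simple root of
$\Psi$, take $\Phi_1=\{\pm\alpha\}$, and choose
$0\neq e\in\fg_\alpha$. Let $C=V\otimes\ext\fu$ be the standard complex of
$\fu$, and let $C^\pm$ be its subcomplexes of weight
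$\mu+\rho_\fu\pm\alpha/2$. We have $\rho_\Psi=\rho_\fu+\alpha/2$ and
$\ext\fn_\Psi=\ext\fu\oplus(e\wedge\ext\fu)$. As $\fu$ is an ideal of
$\fn_\Psi$, it follows that
\begin{equation}\label{eq:cone}
H_*(\Psi,\mu;V)\cong H_*\bigl(\mathrm{Cone}(e\colon C^-\to C^+)\bigr).
\end{equation}
The following elementary lemma matches the two halves of this cone with
each other. It is the reason why the chessboard chambers form a supporting
set.

\begin{lem}\label{lem:support}
If $\Psi$ has a compact simple root $\alpha$ orthogonal to $\mu$, then
$H_*(\Psi,\mu;V)=0$ for every $(\fg,K)$-module $V$.
\end{lem}

\begin{proof}
Since $\alpha$ is compact, $C$ is a sum of finite-dimensional
$\fg_1$-modules. The coroot $\alpha^\vee$ acts on $C^\pm$ by $\pm1$. By the
representation theory of $\mathfrak{sl}_2$ the map $e\colon C^-\to C^+$ is
bijective, so its cone is acyclic.
\end{proof}

The next lemma contains all that we need to know about the $K$-types of a
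tempered module.

\begin{lem}\label{lem:estimate}
Let $V$ be irreducible and tempered, with real infinitesimal character
$\mu$ and lowest $K$-type $\kappa_0$.
\begin{enumerate}
\item Every $K_1$-type $\sigma$ of $H_*(\fu,V)$ satisfies
$|\Lambda_1(\sigma)-\rho_\fu|\geq|\mu|$.
\item Suppose that $\mu$ is $\Psi$-dominant and $\Phi_1=\Phi_\mu$. Call
$\sigma$ \emph{basic} if $\Lambda_1(\sigma)=\mu+\rho_\fu$. If
$\Lambda(\kappa_0)\neq\mu$ then $H_*(\fu,V)$ has no basic $K_1$-type. If
$\Lambda(\kappa_0)=\mu$ then its only basic $K_1$-type is
$\sigma_0=\kappa_0+2\rho_{\fu,c}$, which occurs exactly once, in degree
$s=\dim(\fu\cap\fk)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Hochschild--Serre spectral sequence for the subalgebra
$\fu\cap\fk$ (see \cite[Section~5.2]{Vogan81}), the $K_1$-module
$H_*(\fu,V)$ is obtained from
\[
\mathcal{E}=\bigoplus_{i,j}H_i(\fu\cap\fk,V)\otimes\ext^j(\fu\cap\fp),
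\]
graded by $i+j$, by cancelling pairs of isomorphic $K_1$-types. By
Kostant's theorem, a $K$-type $\kappa$ of $V$ contributes to
$H_*(\fu\cap\fk,V)$ the $K_1$-types
$w(\kappa+\rho_c)+\rho_{\fu,c}-\rho_{1,c}$, for those $w\in W_K$ with
$w\Psi_c\supseteq\Psi_c\cap\Phi_1$. The term with $w=1$ has degree $s$. The
highest weights in a tensor product are found, with multiplicities, among
the sums of the highest weight of one factor and a weight of the other.
Hence the $K_1$-types of $\mathcal{E}$, counted with multiplicity, are
labelled injectively by triples $(\kappa,w,B)$, where
\[
\sigma=w(\kappa+\rho_c)+\rho_{\fu,c}-\rho_{1,c}+\sum_{\beta\in B}\beta .
\]
Here $\kappa$ is repeated according to its multiplicity in $V$, and $B$ is
a set of roots of $\fu\cap\fp$. Put
\[
y=(w\rho_c-\rho_{1,c})+\Bigl(\rho_{\fu,n}-\sum_{\beta\in B}\beta\Bigr)
=\frac12\sum_{\alpha\in\Psi\setminus\Phi_1}\varepsilon_\alpha\alpha .
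\]
The sign $\varepsilon_\alpha$ is $+1$ if $\alpha\in w\Psi_c$ or
$\alpha\in\Phi_n\setminus B$, and $-1$ otherwise. Write
$\Lambda_1(\sigma)=\sigma+2\rho_{1,c}-z_1$ with $z_1\in Z_1$. Then
\begin{equation}\label{eq:distance}
\Lambda_1(\sigma)-\rho_\fu=w(\kappa+2\rho_c)-(y+z_1),\qquad y+z_1\in Z.
\end{equation}
The distance from $w(\kappa+2\rho_c)$ to $Z$ is $|\Lambda(\kappa)|$, and
$|\Lambda(\kappa)|\geq|\Lambda(\kappa_0)|=|\mu|$ by (B). This proves~(1).

In the situation of (2), let $\sigma$ be basic. Then both inequalities are
equalities. So $\kappa=\kappa_0$, and $y+z_1$ is the point of $Z$ nearest
to $w(\kappa_0+2\rho_c)$. By \eqref{eq:distance} the difference is $\mu$,
so $y+z_1$ maximises $\langle\mu,\cdot\rangle$ on $Z$. This forces
$\varepsilon_\alpha=1$ for all $\alpha\in\Psi\setminus\Phi_1$, that is,
$w=1$ and $B=\varnothing$. Hence $\Lambda(\kappa_0)=\mu$ and
$\sigma=\sigma_0$.

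Conversely, let $\Lambda(\kappa_0)=\mu$. The face of $Z$ on which
$\langle\mu,\cdot\rangle$ is maximal is $\rho_\fu+Z_1$, so
\[
\sigma_0+2\rho_{1,c}=\kappa_0+2\rho_c\in\mu+\rho_\fu+Z_1 .
\]
As $\mu+\rho_\fu$ is orthogonal to $Z_1$, the type $\sigma_0$ is basic. It
occurs in $\mathcal{E}$ exactly once, in degree $s$, and therefore cannot
be cancelled.
\end{proof}

\section{The case $\mu=0$}\label{sec:zero}

Here we establish Theorem~\ref{thm:main} for $\mu=0$ and, more generally,
for $\mu$ orthogonal to all roots; see Proposition~\ref{pro:zero}. In
Sections~\ref{sub:principal} and~\ref{sub:koszul} we assume that $\fg$ is
simple and that $\Psi$ is a chessboard chamber. For
$\omega=wW_K\in\Omega=\Omega(\Phi)$ we write $\pi_\omega=\pi(0,w\Psi)$. By
(C) these modules are pairwise non-isomorphic. In view of (D) we have to
compute $\Ext^*_{\fg,K}(V,\pi_1)$.

\subsection{A principal series}\label{sub:principal}
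Let $MAN_0$ be a minimal parabolic subgroup of $G$, and let $\fa$ and
$\fn_0$ be the complexified Lie algebras of $A$ and $N_0$. The module
$\pi_1$ embeds in a principal series and has infinitesimal character $0$.
Finite-dimensional representations of $M$ have regular infinitesimal
character, so $M$ has no roots. Thus $G$ is quasi-split and $MA$ is an
abelian Cartan subgroup. Since $G$ has a compact Cartan subgroup, complex
conjugation acts on the simple roots of $MA$ by the opposition involution.

The half sum $\rho$ of the roots of $MA$ in $\fn_0$ is a real-valued
algebraic character of $MA$. Let $\delta\colon M\to\{\pm1\}$ be its
restriction. For $\nu\in\fa^*$ let $I(\nu)$ be the $(\fg,K)$-module
obtained from $\delta\otimes e^\nu$ by normalised induction. We realise
all these modules on the space of $K$-finite vectors of
$\mathrm{Ind}_M^K\delta$, and write $I=I(0)$.

Let $\Delta$ be the set of indivisible restricted roots, $W_A$ its Weyl
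group, and $W_\delta$ the stabiliser of $\delta$ in $W_A$. Let
$\Delta'\subseteq\Delta$ consist of the roots whose rank one Plancherel
factor for $\delta$ vanishes at $\nu=0$. We need the following results of
Knapp and Stein; see \cite{KS}, \cite{Knapp82} and
\cite[Chapter~XIV]{Knapp}, and \cite[Section~2]{CHST} for the
normalisation.

\begin{enumerate}
\item[(E)] The set $\Delta'$ is a root system, with Weyl group $W'$, and
$W_\delta=W'\rtimes R$, where $R$ is the stabiliser in $W_\delta$ of the
set of positive roots in $\Delta'$. The group $R$ is an elementary abelian
$2$-group.

\item[(F)] There are intertwining operators
$\mathcal{A}(w,\nu)\colon I(\nu)\to I(w\nu)$ for $w\in W_\delta$,
holomorphic near $\nu=0$ on each $K$-isotypic component, such that
$\mathcal{A}(ww',\nu)=\mathcal{A}(w,w'\nu)\mathcal{A}(w',\nu)$. For
$w\in W'$ we have $\mathcal{A}(w,0)=1$. The operators $\mathcal{A}(w,0)$
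with $w\in R$ form a basis of $\End_{\fg,K}(I)$.
\end{enumerate}
As $I$ is unitary, it is the direct sum of $|R|$ pairwise non-isomorphic
irreducible modules, one for each character of $R$.

The rank one subgroup attached to $\beta\in\Delta$ is locally isomorphic to
$\mathrm{SL}_2(\C)$, $\mathrm{SU}(2,1)$ or $\mathrm{SL}_2(\R)$. In the first
two cases its group $M$ is connected, so $\delta$ is trivial on it and
$\beta\in\Delta'$. In the third case $\beta$ is a real root of $MA$, and
$\beta\in\Delta'$ if and only if
$\delta(\beta^\vee(-1))=(-1)^{\langle\rho,\beta^\vee\rangle}$ equals $1$. So
$\Delta'$ is obtained from $\Delta$ by \emph{removing the real roots whose
coroots have odd height}.

The decomposition of $I$ and its $R$-group were determined by Carayol and
Knapp \cite{CK}. We include a short proof of the form of their result which
we need.

\begin{prop}\label{pro:packet}
We have $I\cong\bigoplus_{\omega\in\Omega}\pi_\omega$, and $R\cong\Omega$ is
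as listed in \eqref{eq:table}. If $|R|=2$, the non-trivial character of $R$
has multiplicity
\[
1,\quad\lceil n/2\rceil,\quad1,\quad m,\quad3
\]
in $\fa$ for $\Phi$ of type $A_{2m-1}$, $B_n$, $C_n$, $D_{2m+1}$, $E_7$,
respectively. In type $D_{2m}$ the three non-trivial characters have
multiplicities $m-1$, $1$, $1$. In all cases $\dim\fa=\deg f_\Phi$.
\end{prop}

\begin{proof}
We first show that each $\pi_\omega$ occurs in $I$. Write
$\pi_\omega=\pi(0,\Psi')$ with $\Psi'\supseteq\Psi_c$. Let $F$ be the
finite-dimensional representation of $G$ with highest weight $\rho$. Its
character on $T$ is $\prod_{\alpha\in\Psi'}(e^{\alpha/2}+e^{-\alpha/2})$. The
compact factors form the character of the irreducible $\fk$-module with
lowest weight $-\rho_c$. The non-compact factors form the character of the
spin module of $\fp$, in which $\rho_{\Psi'}-\rho_c$ is a highest weight. A
tensor product of irreducible modules contains the module whose extremal
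weight is the sum of the highest weight of one factor and the lowest weight
of the other \cite{PRV}. Hence $F$ contains the $K$-type
$\kappa=\rho_{\Psi'}-2\rho_c$.

By the Iwasawa decomposition, $F$ is generated as a $K$-module by its
$N_0$-fixed line, on which $M$ acts by $\delta$. By Frobenius reciprocity
$\kappa$ occurs in $I$. Since $\Lambda(\kappa)=0$, it is a lowest $K$-type
of any summand containing it. This summand is $\pi_\omega$, by (B) and (C).
Therefore
\begin{equation}\label{eq:chain}
|\Omega|\leq|R|\leq|R'|,
\end{equation}
where $R'\supseteq R$ is the stabiliser in $W_A$ of the set of positive
roots in $\Delta'$.

Next we compute $R'$. In the table below, $w_0'$ is the longest element of
$W'$, and a \emph{swap} interchanges the two blocks of coordinates.
\[
\begin{array}{l|l|l|l}
\Phi&\Delta&\Delta'&\text{generators of }R'\\ \hline
A_{2m}&B_m&B_m&\text{none}\\
A_{2m-1}&C_m&D_m&\text{one sign change}\\
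B_n&B_n&A_{n-1}&-w_0'\\
C_n&C_n&D_{\lceil n/2\rceil}\times C_{\lfloor n/2\rfloor}&\text{one sign change}\\
D_{2m+1}&B_{2m}&B_m\times B_m&\text{swap}\\
D_{2m}&D_{2m}&D_m\times D_m&\text{swap; one sign change in both blocks}\\
E_6&F_4&C_4&\text{none}\\
E_7&E_7&A_7&-w_0'\\
E_8&E_8&D_8&\text{none}\\
F_4&F_4&B_3\times A_1&\text{none}\\
G_2&G_2&A_1\times A_1&\text{none}
\end{array}
\]
The third column is found as follows. In type $A_{2m}$ no root of $\Delta$ is
real. In type $A_{2m-1}$ the real roots are the long roots of $\Delta$, and
they have odd height. In type $B_n$ we have
$\rho=(\frac12,\dots,n-\frac12)$, and $\Delta'$ consists of the differences
of the vectors $(-1)^ie_i$. In types $C_n$ and $D_n$ we have
$\rho=(1,\dots,n)$ and $\rho=(0,\dots,n-1)$, and the blocks are given by the
parities of these coordinates. In type $D_{2m+1}$ restriction to $\fa$
removes the first coordinate. In type $E_6$ the real roots are the long roots
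of $\Delta$. They form a system $D_4$ whose simple roots have heights
$1,1,3,5$, so eight of them have even height. In the other exceptional types
$G$ is split, and the coroots of even height form the root system of a
maximal compact subgroup of the split group of type $\Phi^\vee$.

In the classical types the last column follows by inspection of signed
permutations. In the exceptional types $\Delta'$ has full rank, so $R'$ acts
faithfully by length-preserving automorphisms of its Dynkin diagram.
Non-trivial ones exist only for $A_7$ and $D_8$. The former is realised by
$-w_0'$, and the latter does not preserve the lattice $E_8$.

If $G$ is split, then $(\Delta')^\vee$ is the set of roots of even height in
$\Phi^\vee$, so $R'\cong\Omega(\Phi^\vee)$. The table gives isomorphic groups
$R'$ for $\Phi$ and $\Phi^\vee$, whence $R'\cong\Omega$. The non-split cases
with $R'\neq1$ are of type $A_{2m-1}$ and $D_{2m+1}$, and there $|R'|=2$. In
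these cases $\mathcal{C}(\Phi)\setminus W_K$ contains the longest element of
$W$ and the sign change in the first two coordinates, respectively. So
$|R'|\leq|\Omega|$ in all cases, and equality holds in \eqref{eq:chain}. This
gives the decomposition of $I$ and shows that $R=R'\cong\Omega$. The
multiplicities and $\dim\fa$ are read off from the table.
\end{proof}

\subsection{A Koszul resolution}\label{sub:koszul}
Let $S=\bigoplus_kS_k$ be the symmetric algebra of $\fa$, viewed as the ring
of polynomials in $\nu$. Let $E=\bigoplus_kE_k$, where $E_k=S_k^*$, be its
graded dual. This is the injective hull of the $S$-module $\C$ supported at
$\nu=0$. The action of $\fg$ on $I(\nu)$ is polynomial in $\nu$, so it makes
\[
\cI=I\otimes E
\]
a $(\fg,K)$-module with a commuting action of $S$. It is the module induced
from $\delta\otimes E$. The subspaces $I\otimes E_{\leq k}$ are submodules,
the first one is $I$, and the successive quotients $I\otimes E_k$ are sums of
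copies of $I$. Informally, $\cI$ collects all derivatives of the family
$I(\nu)$ at $\nu=0$. Below, $\Hom$ and $\Ext$ without subscripts refer to
$(\fg,K)$-modules.

\begin{lem}\label{lem:acyclic}
If $V$ has finite length and infinitesimal character $0$, then
$\Ext^i(V,\cI)=0$ for $i>0$. Moreover, $\dim\Hom(I,\cI)=|W_\delta|$.
\end{lem}

\begin{proof}
The spaces $H_j(\fn_0,V)\otimes|\rho|^{-1}$ are finite-dimensional, and by
(A) the algebra $\fa$ acts nilpotently on them. By
\cite[Proposition~2.32]{HS}, every exponent of $\fa$ in a positive degree
$j$ is strictly greater than some exponent in degree $0$. Hence
$H_j(\fn_0,V)=0$ for $j>0$. Let $J(V)$ be the $\delta$-isotypic part of
$H_0(\fn_0,V)\otimes|\rho|^{-1}$. Frobenius reciprocity and the
Hochschild--Serre spectral sequence (see \cite[Chapter~III]{BW}) now give
\[
\Ext^i(V,\cI)\cong\Ext^i_S(J(V),E).
\]
This is zero for $i>0$, and is dual to $J(V)$ for $i=0$.

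By \cite[Theorem~3.6]{HS}, the alternating sum of the $MA$-modules
$H_j(\fn_0,V)\otimes|\rho|^{-1}$ is the numerator of the character of $V$ on
the negative part of $MA$. By the induced character formula, the numerator
for $V=I$ is $\sum_{w\in W_A}w\delta$. Thus $\dim J(I)=|W_\delta|$.
\end{proof}

\begin{prop}\label{pro:ext}
Let $V$ be irreducible with infinitesimal character $0$. Then there are
isomorphisms of $R$-modules
\[
\Ext^i(V,I)\cong\Hom(V,I)\otimes\ext^i\fa .
\]
\end{prop}

\begin{proof}
Every element of $E$ is annihilated by the homogeneous polynomials of large
degree. Hence the Taylor series of $\mathcal{A}(w,\nu)$ at $0$ acts on $\cI$.
Let $T_w$ be this operator followed by $1\otimes w$. By (F), the $T_w$ define
an action of $W_\delta$ on $\cI$ by $(\fg,K)$-automorphisms, and
$T_w\,g=(wg)\,T_w$ for $g\in S$. On the quotient $I\otimes E_k$ the operator
$T_w$ acts as $\mathcal{A}(w,0)\otimes w$, which is $1\otimes w$ if
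$w\in W'$. Let $\Av$ be the average of the $T_w$ over $W'$, and let
$\cI'=\Av(\cI)$ be the module of $W'$-invariants. It contains $I$, and its
associated graded module is $I\otimes E^{W'}$.

We claim that
\begin{equation}\label{eq:socle}
\Hom(V,\cI')=\Hom(V,I).
\end{equation}
By Chevalley's theorem, $S$ is free over $S^{W'}$, with a homogeneous basis
$g_1,\dots,g_{|W'|}$. Consider the $(\fg,K)$-map
\[
\cI\longrightarrow(\cI')^{|W'|},\qquad
\varphi\longmapsto(\Av(g_j\varphi))_j .
\]
Shift the filtration of the $j$-th copy of $\cI'$ by $\deg g_j$. The
associated graded map is the identity of $I$ tensored with the graded dual
of the isomorphism $(S^{W'})^{|W'|}\to S$, $(p_j)\mapsto\sum p_jg_j$. The
filtrations are exhaustive and bounded below, so
$\cI\cong(\cI')^{|W'|}$. Lemma~\ref{lem:acyclic} yields
\[
\dim\Hom(I,\cI')=|W_\delta|/|W'|=|R|=\dim\Hom(I,I).
\]
This proves \eqref{eq:socle} when $V$ is a summand of $I$. For any other $V$
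both sides vanish, because all composition factors of $\cI$ occur in $I$.

Again by Chevalley's theorem, $S^{W'}$ is the symmetric algebra of a graded
subspace $U$ of dimension $\dim\fa$, which we may choose to be $R$-stable.
The Koszul complex $S\otimes\ext U$ resolves $S/US$, and $S/US$ affords the
regular representation of $W'$. Taking graded duals and tensoring with $I$,
we obtain a $W_\delta$-equivariant exact sequence of $(\fg,K)$-modules
\[
0\to I\otimes(S/US)^*\to\cI\to\cI\otimes U^*\to\cI\otimes\ext^2U^*\to\cdots.
\]
The $W'$-invariants in $(S/US)^*$ lie in degree $0$. By passing to the
associated graded module, we see that the $W'$-invariants in the first term
are exactly $I$. Taking invariants thus gives an $R$-equivariant resolution
\[
0\to I\to\cI'\to\cI'\otimes U^*\to\cI'\otimes\ext^2U^*\to\cdots.
\]
Since $\cI'$ is a summand of $\cI$, Lemma~\ref{lem:acyclic} shows that
$\Ext^*(V,I)$ is the cohomology of $\Hom(V,\cI')\otimes\ext U^*$. The
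differential is given by the action of $U$ on $\cI'$. It vanishes by
\eqref{eq:socle}, as $U$ annihilates $I$. Hence
$\Ext^i(V,I)\cong\Hom(V,I)\otimes\ext^iU^*$.

It remains to identify $U^*$. The sum of the positive roots of $\Delta'$ is
fixed by $R$ and has trivial stabiliser in $W'$. At this point the
differential of the quotient map $\fa^*\to\fa^*/W'=U^*$ is an
$R$-equivariant isomorphism. So $U^*\cong\fa^*\cong\fa$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for $\mu=0$}

\begin{prop}\label{pro:zero}
Theorem~\ref{thm:main} holds if $\mu$ is orthogonal to all roots.
\end{prop}

\begin{proof}
By (A), (C) and Lemma~\ref{lem:support} we may assume that $V$ has
infinitesimal character $\mu$ and that $\Psi$ is a chessboard chamber. The
centre of $\fg$ acts on $V$ by $\mu$, so we may restrict to the derived
group and take $\mu=0$. Complex conjugation sends every root of $T$ to its
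negative, so the derived group is a direct product of groups with simple
complexified Lie algebras. By the K\"unneth formula we may assume that
$\fg$ is simple.

By (D), the space $H_{d_c+i}(\Psi,0;V)$ is dual to $\Ext^i(V,\pi_1)$, which
is an $R$-isotypic component of $\Ext^i(V,I)$. By
Propositions~\ref{pro:packet} and~\ref{pro:ext}, it vanishes unless
$V\cong\pi_\omega$ for some $\omega$. In that case its dimension is the
multiplicity of $\chi_\omega$ in $\ext^i\fa$, where $\chi_\omega$ is the
product of the characters by which $R$ acts on $\pi_1$ and $\pi_\omega$.

The map $\omega\mapsto\chi_\omega$ is a bijection from $\Omega$ to the
character group of $R$, and $\chi_1=1$. Both groups are elementary abelian
$2$-groups of order at most $4$, so it is an isomorphism. Let $a_\omega$ be
the multiplicity of $\chi_\omega$ in $\fa$. Then
\[
\sum_{\omega\in\Omega}h(\Psi,0;\pi_\omega)\,\omega
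=X^{d_c}\prod_{\omega\in\Omega}(1+\omega X)^{a_\omega}.
\]
If $|\Omega|\leq2$, the product equals $f_\Phi$ by
Proposition~\ref{pro:packet}.

In type $D_{2m}$, consider the diagram automorphism of $\Psi$ which changes
the sign of one coordinate. It preserves heights, and therefore lifts to an
automorphism of $G$ preserving $K$, $T$ and $\fn_\Psi$. The classes
$\omega_2$ and $\omega_3$ consist of elements which interchange the two
blocks. Conjugating such an element by the sign change multiplies it by a
representative of $\omega_1$. So the automorphism interchanges
$\pi_{\omega_2}$ and $\pi_{\omega_3}$. As
$a_\omega=\dim H_{d_c+1}(\Psi,0;\pi_\omega)$, we get
$a_{\omega_2}=a_{\omega_3}$. Proposition~\ref{pro:packet} now forces
$a_{\omega_1}=m-1$ and $a_{\omega_2}=a_{\omega_3}=1$, so the product is
again $f_\Phi$.

Since $\Psi^\mu=\Psi$, this proves part (2). Part (1) follows because, by
\eqref{eq:table}, none of the polynomials $f_{\Phi,\omega}$ is zero.
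\end{proof}

\section{The case $\mu$ dominant}\label{sec:dominant}

Suppose now that $\mu$ is $\Psi$-dominant, that is, $\Psi^\mu=\Psi$. We take
$\Phi_1=\Phi_\mu$ and reduce to Proposition~\ref{pro:zero} for the group
$G_1$ and the weight $\mu_1=\mu+\rho_\fu$, which is orthogonal to $\Phi_1$.

\begin{prop}\label{pro:dominant}
Theorem~\ref{thm:main} holds if $\mu$ is $\Psi$-dominant.
\end{prop}

\begin{proof}
By (A) and (C) we may assume that $V$ has infinitesimal character $\mu$. We
use the notation of Lemma~\ref{lem:estimate}. Let $Y=\bigoplus_jY_j$ be the
summand of $H_*(\fu,V)$ with generalised infinitesimal character $\mu_1$.

Let $\sigma$ be a lowest $K_1$-type of an irreducible subquotient of $Y$. The
centre of $\fg_1$ acts by $\mu_1$, so $\Lambda_1(\sigma)-\mu_1$ lies in the
span of $\Phi_1$ and is orthogonal to $\mu_1$. By (B) we have
$|\Lambda_1(\sigma)|\leq|\mu_1|$. Hence $\sigma$ is basic and the subquotient
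is tempered. Every non-zero module has an irreducible subquotient, so every
non-zero subquotient of $Y$ contains a basic $K_1$-type. By
Lemma~\ref{lem:estimate}(2), $Y$ is therefore zero or irreducible, and it is
zero if $\Lambda(\kappa_0)\neq\mu$.

Suppose that $\Lambda(\kappa_0)=\mu$. Then $\sigma_0$ occurs in one of the
summands described in (A), with generalised infinitesimal character
$\mu'+\rho_\fu$ for some $\mu'\in W\mu$. As $\sigma_0$ is basic, the action
of the centre of $\fg_1$ shows that $\mu'-\mu$ lies in the span of $\Phi_1$.
Since $|\mu'|=|\mu|$, we get $\mu'=\mu$. Thus $Y=Y_s$ is the irreducible
tempered module with real infinitesimal character and lowest $K_1$-type
$\sigma_0$.

Consider the Hochschild--Serre spectral sequence for the ideal $\fu$ of
$\fn_\Psi$, in the weight $\mu+\rho_\Psi=\mu_1+\rho_{\Psi_\mu}$. By (A),
applied to $G_1$, only the summand $Y$ of $H_*(\fu,V)$ contributes. As $Y$ is
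concentrated in degree $s$, we obtain
\begin{equation}\label{eq:levi}
h(\Psi,\mu;V)=X^s\,h(\Psi_\mu,\mu_1;Y).
\end{equation}

The stabiliser of $\mu$ in $W_K$ is $W_{K_1}$. Hence every non-zero module
$\pi(\mu,\Psi')$ can be written with $\Psi'\supseteq\Psi_c$, without changing
the $W_{K_1}$-orbit of $\Psi'_\mu$. The chambers $\Psi'$ which arise in this
way correspond bijectively, under $\Psi'\mapsto\Psi'_\mu$, to the chessboard
chambers of $\Phi_1$ containing $\Psi_c\cap\Phi_1$. For each of them
\[
(\mu+\rho_{\Psi'}-2\rho_c)+2\rho_{\fu,c}=\mu_1+\rho_{\Psi'_\mu}-2\rho_{1,c}.
\]
By (B) and (C), it follows that $V\cong\pi(\mu,\Psi')$ if and only if $Y$ is
the limit of discrete series $\pi(\mu_1,\Psi'_\mu)$ of $G_1$. The assertion
now follows from \eqref{eq:levi} and Proposition~\ref{pro:zero}, because
$s+\#(\Psi_c\cap\Phi_1)=d_c$.
\end{proof}

\section{The case $\mu$ arbitrary}\label{sec:general}

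\subsection{Parabolic factorisations}
The chambers for which $\mu$ is dominant form an orbit of the parabolic
subgroup of $W$ which fixes $\mu$, and $\Psi^\mu$ is the one nearest to
$\Psi$. For any chamber $\Psi'$ in this orbit,
\[
\Psi\setminus\Psi'=(\Psi\setminus\Psi^\mu)\sqcup(\Psi_\mu\setminus\Psi'_\mu).
\]
This is the parabolic factorisation in the language of chambers. Both $l$
and $L$ are additive with respect to it. Section~\ref{sec:dominant} dealt
with the second factor. We now show that the first factor only shifts the
degree, by $2L-l$.

\subsection{An additivity result for homology}
Some hypothesis on $V$ is needed. For the trivial module of
$\mathrm{SL}_2(\R)$, with $\Psi=\{\alpha\}$ and $\mu=-\alpha/2$, we have
$h(\Psi,\mu;\C)=1$ and $h(\Psi^\mu,\mu;\C)=X$, whereas
$(2L-l)(\Psi,\Psi^\mu)=1$.

\begin{prop}\label{pro:additive}
If $V$ is irreducible and tempered, then
\[
h(\Psi,\mu;V)=X^{2L(\Psi,\Psi^\mu)-l(\Psi,\Psi^\mu)}\,h(\Psi^\mu,\mu;V).
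\]
\end{prop}

\begin{proof}
We may assume that $V$ has infinitesimal character $\mu$ and that
$\mu+\rho_\Psi$ is a character of $T$, since otherwise both sides vanish. We
use induction on $l(\Psi,\Psi^\mu)$. If $\Psi\neq\Psi^\mu$, there is a simple
root $\alpha$ of $\Psi$ for which the integer
$k=\langle\mu,\alpha^\vee\rangle$ is negative. Put $\Psi^*=s_\alpha\Psi$.
Then $(\Psi^*)^\mu=\Psi^\mu$ and
$\Psi\setminus\Psi^\mu=\{\alpha\}\sqcup(\Psi^*\setminus\Psi^\mu)$. So it
suffices to show that
\begin{equation}\label{eq:wall}
h(\Psi,\mu;V)=
\begin{cases}
X^{-1}\,h(\Psi^*,\mu;V)&\text{if $\alpha$ is compact,}\\
X\,h(\Psi^*,\mu;V)&\text{if $\alpha$ is non-compact.}
\end{cases}
\end{equation}

Take $\Phi_1=\{\pm\alpha\}$; the algebra $\fu$ is the same for $\Psi$ and
$\Psi^*$. Let $Y_q^\pm$ be the subspace of $H_q(\fu,V)$ of weight
$\mu+\rho_\fu\pm\alpha/2$. Root vectors for $\alpha$ and $-\alpha$ give maps
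$e_q\colon Y_q^-\to Y_q^+$ and $e'_q\colon Y_q^+\to Y_q^-$. Applying
\eqref{eq:cone} to both chambers, we obtain isomorphisms of vector spaces
\begin{align*}
H_q(\Psi,\mu;V)&\cong\coker e_q\oplus\ker e_{q-1},\\
H_q(\Psi^*,\mu;V)&\cong\coker e'_q\oplus\ker e'_{q-1}.
\end{align*}

\emph{Case $\alpha$ compact.} Here $H_q(\fu,V)$ is a sum of
finite-dimensional $\fg_1$-modules, and $\alpha^\vee$ acts on $Y_q^\pm$ by
$k\pm1\leq0$. Hence $e'_qe_q$ is bijective. So $e_q$ is injective, $e'_q$ is
surjective, and $\coker e_q\cong\ker e'_q$. It follows that
$H_q(\Psi,\mu;V)\cong H_{q+1}(\Psi^*,\mu;V)$.

\emph{Case $\alpha$ non-compact.} Here $K_1=T$. Let
$\sigma=\mu+\rho_\fu+\alpha/2$. As $\rho_\fu$ is orthogonal to $Z_1$, the
number $|\Lambda_1(\sigma)-\rho_\fu|$ is the distance from $\mu+\alpha/2$ to
$Z_1$. It is at most $|\mu+\alpha/2|$, and
\[
|\mu+\alpha/2|^2=|\mu|^2+\tfrac14(2k+1)|\alpha|^2<|\mu|^2 .
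\]
By Lemma~\ref{lem:estimate}(1) we have $Y_q^+=0$ for all $q$. Therefore
$H_q(\Psi,\mu;V)\cong Y_{q-1}^-\cong H_{q-1}(\Psi^*,\mu;V)$.

This proves \eqref{eq:wall}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}
The weight $\mu$ is dominant for $\Psi^\mu$, and $(\Psi^\mu)_\mu=\Psi_\mu$.
So Theorem~\ref{thm:main} follows from Propositions~\ref{pro:dominant}
and~\ref{pro:additive}. Corollary~\ref{cor:ext} follows from the theorem
and~(D).

By \eqref{eq:PD} and (A), only modules with infinitesimal character $0$
contribute to \eqref{eq:matsushima}. By (B) they are all tempered. Moreover,
\eqref{eq:PD} identifies $H^{d_n-i}(\fn_\Psi,V)_{-\rho_\Psi}$ with
$H_{d_c+i}(\Psi,0;V)$. Hence Corollary~\ref{cor:GS} follows from
Theorem~\ref{thm:main} with $\mu=0$.\qed

\end{document}
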